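\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\ot{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\sesi{\mathrm{ss}}
\newcommand\iHom{\underline{\Hom}}
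\newcommand\Cb{\mathbb{C}}
\newcommand\Fb{\mathbb{F}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Ec{\mathcal{E}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Nc{\mathcal{N}}

\begin{document}

\thispagestyle{empty}
\begin{center}\LARGE
The non-semisimple rank inequality\\
and fibres of Hopf algebras
\end{center}
\vskip 2em
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 2em

\begin{abstract}
In a fusion category graded by a finite group, no homogeneous component has more simple objects than the trivial one. We decide whether this inequality extends to finite tensor categories in characteristic zero. Using a theorem of Coulembier, Stroi\'nski and Tubbenhauer, we prove that it does if the trivial component has the Chevalley property. In general it does not, and duality is the only constraint on how the ranks of the components are ordered: up to a factor of two and an additive constant, every inversion-invariant integer function on a finite group $G$ counts the simple modules in the fibres of a finite-dimensional Hopf algebra with Hopf centre $k^G$. Starting from a pointed example of dimension $72$, we show that the rank of a component is not even bounded by a polynomial in the rank of the trivial component.
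\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

A finite group has at most as many irreducible projective representations with a given cocycle as it has irreducible linear representations. This classical observation, which goes back to Schur and was used by Gallagher to estimate class numbers \cite{Ga}, has a far-reaching extension to fusion categories \cite{JMNR}. The present paper is concerned with what remains of it when semisimplicity is dropped.

\medskip

The problem can be stated for tensor categories or for Hopf algebras, and we will use both languages. We write $\rk$ for the number of isomorphism classes of simple objects of a category, or of simple modules of an algebra.

\medskip

\noindent
{\em Graded tensor categories:} Let $\Cc = \bigoplus_{g \in G} \Cc_g$ be a finite tensor category, faithfully graded by a finite group $G$. If $\Cc$ is semisimple, Jones, Morrison, Nikshych and Rowell proved that
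\be\label{eq:rank-ineq}
	\rk(\Cc_g) ~\le~ \rk(\Cc_1) \qquad \text{for all } g \in G \ .
\ee
We call this the {\em rank inequality}. It is one of the ingredients of their proof of rank-finiteness for $G$-crossed braided fusion categories \cite{JMNR}. For crossed extensions of a semisimple modular category $\Cc_1$ there is even an exact formula: $\rk(\Cc_g)$ is the number of simple objects of $\Cc_1$ fixed by $g$, see \cite{Bi}.

The proofs rely on the semisimplicity of Grothendieck algebras or on modular invariant matrices. For a non-semisimple category the complexified Grothendieck ring can have a non-zero radical, and it is not clear whether one should expect \eqref{eq:rank-ineq} to hold.

\medskip

\noindent
{\em Fibres of Hopf algebras:} Let $H$ be a Hopf algebra which is finite over a central Hopf subalgebra of functions on a group $G$. Quantum groups at roots of unity are the standard examples. Each $g \in G$ determines a finite-dimensional quotient algebra $H_g$, the {\em fibre} over $g$, and $H_1$ is again a Hopf algebra. The rank inequality now asks whether the identity fibre has the largest number of simple modules.

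In a similar vein one may ask whether the identity fibre has the smallest semisimple quotient. In the terminology of \cite{BY}, this means that $1 \in G$ lies in the zero set of the lowest discriminant ideal. It is known to be true if $H_1$ is basic \cite{MWY} and, more generally, if $H_1$ has the Chevalley property \cite{HMQW}, that is, if tensor products of simple $H_1$-modules are semisimple.

\medskip

We obtain the following answers. If $\Cc_1$ has the Chevalley property, then \eqref{eq:rank-ineq} holds (Corollary \ref{cor:chev}). The reason is that a Morita equivalence between two categories with the Chevalley property restricts to a Morita equivalence between their semisimple parts (Proposition \ref{prop:morita}).

Without this assumption the rank inequality is false, and no other inequality between the ranks of two components can take its place. Duality forces $\rk(\Cc_g) = \rk(\Cc_{g^{-1}})$. Conversely, given any function $f : G \to \Zb$ with $f(g)=f(g^{-1})$, we construct in Theorem \ref{thm:main} a finite-dimensional Hopf algebra $K$ with Hopf centre $k^G$ such that
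\be
	\rk(K_g) ~=~ c + 2 f(g) \qquad \text{for all } g \in G \ ,
\ee
where $c$ is a constant. The construction proceeds as follows.
\begin{enumerate}
\item Attach to a finite group $\Gamma$ and a quadratic form $\beta$ on a $\Gamma$-module a Hopf algebra whose fibres are Clifford algebras. The fibre over $\gamma$ has two simple modules or one, according to the parity of the rank of $\beta - \beta \circ \gamma^{-1}$. Choose $\beta$ so that this rank is odd on a prescribed subset of $\Gamma$.
\item Take $\Gamma = G \times \Fb_p$, encode $f$ in the prescribed subset, and form the smash product with a group of order three acting on $\Fb_p$.
\item Count the simple modules over each $g \in G$.
\item Verify that the smash product has reduced the Hopf centre to $k^G$.
\end{enumerate}
The same Hopf algebras show that every non-empty inversion-invariant subset of $G \setminus \{1\}$ is the zero set of a lowest discriminant ideal (Corollary \ref{cor:disc}).

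\medskip

In Section \ref{sec:example} we work out a pointed example of dimension $72$ with ranks $4,6,6$, and we amplify it to a sequence of Hopf algebras with
\be
	\log \rk(K_g) ~\ge~ \big(\log \rk(K_1)\big)^{2-o(1)} \ .
\ee
Thus there is no polynomial version of \eqref{eq:rank-ineq} either. We do not know whether $\rk(\Cc_g)$ is bounded by some faster growing function of $\rk(\Cc_1)$.

\medskip

The Hopf algebras in step 1 belong to known families, see Remark \ref{rem:history}. Their use for counting problems of this kind appears to be new.

\bigskip

The ground field $k$ is algebraically closed and of characteristic zero throughout.

\section{Gradings and central Hopf subalgebras}\label{sec:gradings}

This section fixes conventions and collects some standard constructions. Our references for finite tensor categories and exact module categories are \cite{EO,EGNO}.

\medskip

Let $\Cc$ be a finite tensor category. For an algebra $B \in \Cc$ we denote by $\Cc_B$ and ${}_B\Cc_B$ the categories of right modules and of bimodules. An indecomposable exact left $\Cc$-module category is of the form $\Mc = \Cc_B$, where one can take for $B$ the internal Hom $\iHom(X,X)$ of any simple object $X \in \Mc$. The finite tensor category $\Dc = {}_B\Cc_B$ acts on $\Mc$ from the right and is called the {\em dual} of $\Cc$ with respect to $\Mc$. The situation is symmetric: $\Mc$ is an indecomposable exact right $\Dc$-module category with dual $\Cc$. Furthermore $\FPdim \Dc = \FPdim \Cc$. For all of this see \cite[Sect.\,7.10,\,7.12,\,7.16]{EGNO}.

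A {\em $G$-grading} on $\Cc$ is a decomposition $\Cc = \bigoplus_{g\in G} \Cc_g$ into non-zero abelian subcategories with $\Cc_g \ot \Cc_h \subset \Cc_{gh}$. Taking duals gives an anti-equivalence between $\Cc_g$ and $\Cc_{g^{-1}}$, so that
\be\label{eq:duality}
	\rk(\Cc_g) ~=~ \rk(\Cc_{g^{-1}}) \ .
\ee

\begin{lemma}[{\cite[Thm.\,6.1]{ENO}, \cite[Prop.\,4.2]{MM}}]\label{lem:component}
Each $\Cc_g$ is an indecomposable exact left $\Cc_1$-module category, and the right action of $\Cc_1$ identifies $\Cc_1$ with its dual.
\end{lemma}

Explicitly, for $X \in \Cc_g$ simple one has $B = X \ot X^*$. The right $B$-modules in $\Cc_1$ are the objects $Y \ot X^*$ with $Y \in \Cc_g$, and the bimodules are the objects $X \ot S \ot X^*$ with $S \in \Cc_1$.

\medskip

Let now $H$ be a finite-dimensional Hopf algebra. A central Hopf subalgebra of $H$ is commutative, and hence is the algebra $k^G$ of functions on a finite group $G$. Its primitive idempotents $e_g$ satisfy $\Delta(e_g) = \sum_{ab=g} e_a \ot e_b$. The {\em fibres} of $H$ are the algebras $H_g = e_g H$, and
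\be
	\Rep H ~=~ \bigoplus_{g \in G} \Rep H_g
\ee
is a $G$-grading. The largest central Hopf subalgebra of $H$ is called its {\em Hopf centre} \cite{An}.

We will use three ways of producing new examples from a pair $k^\Gamma \subset H$.
\begin{itemize}
\item A surjection $\pi : \Gamma \to G$ gives a central Hopf subalgebra $k^G \subset k^\Gamma$. The fibre over $g$ is $\bigoplus_{\pi(\gamma)=g} H_\gamma$.
\item For $n \ge 1$, the functions on $\Gamma^n$ which vanish on the diagonal subgroup generate a Hopf ideal of $H^{\ot n}$. The quotient
\be\label{eq:power}
	H^{[n]} ~=~ \bigoplus_{\gamma \in \Gamma} H_\gamma^{\ot n}
\ee
is a Hopf algebra with central Hopf subalgebra $k^\Gamma$. The symmetric group $S_n$ acts on it by Hopf automorphisms which fix $k^\Gamma$ pointwise.
\item If a finite group $Q$ acts on $H$ by Hopf automorphisms, the smash product $H \rtimes Q$ is a Hopf algebra in which the elements of $Q$ are group-like. A central Hopf subalgebra of $H$ which is fixed pointwise by $Q$ remains central.
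\end{itemize}

For a finite-dimensional algebra $A$ we set $\sd(A) = \dim (A/\rad A)$. As $k$ has characteristic zero, $\rad(A \rtimes Q) = (\rad A) \rtimes Q$ for any action of a finite group $Q$, and so
\be\label{eq:sd-smash}
	\sd(A \rtimes Q) ~=~ |Q| \, \sd(A) \ .
\ee

\section{The rank inequality and the Chevalley property}\label{sec:chev}

For a finite abelian category $\Mc$, let $\Mc^\sesi$ be the full subcategory of semisimple objects. Of course $\rk(\Mc^\sesi) = \rk(\Mc)$.

\begin{definition}
A finite tensor category $\Cc$ has the {\em Chevalley property} if $\Cc^\sesi$ is closed under tensor products. In this case $\Cc^\sesi$ is a fusion category.
\end{definition}

We need the following result of Coulembier, Stroi\'nski and Tubbenhauer.

\begin{theorem}[\cite{CSZ}]\label{thm:csz}
Let $R$ be an algebra in a finite tensor category $\Cc$. If $R$ has no non-zero nilpotent ideal, then the module category $\Cc_R$ is exact.
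\end{theorem}

\begin{lemma}\label{lem:ss-stable}
Let $\Fc$ be a fusion category and let $\Mc$ be a finite abelian $\Fc$-module category. Then $\Mc^\sesi$ is stable under the action of $\Fc$.
\end{lemma}

\begin{proof}
By \cite[Sect.\,7.10]{EGNO} we may assume that $\Mc = \Fc_R$ for an algebra $R \in \Fc$. Let $J$ be a maximal nilpotent ideal of $R$. Then $R/J$ has no non-zero nilpotent ideal, so $\Fc_{R/J}$ is exact by Theorem \ref{thm:csz}. Since the tensor unit of $\Fc$ is projective, this means that $\Fc_{R/J}$ is semisimple. On the other hand, the nilpotent ideal $J$ annihilates every simple $R$-module. Thus $\Mc^\sesi = \Fc_{R/J}$, which is stable under $\Fc$.
\end{proof}

\begin{proposition}\label{prop:morita}
Let $\Mc$ be an indecomposable exact $\Cc$-module category with dual $\Dc$. Suppose that $\Cc$ and $\Dc$ have the Chevalley property. Then $\Mc^\sesi$ is an indecomposable $\Cc^\sesi$-module category, and the right action identifies $\Dc^\sesi$ with its dual.
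\end{proposition}

\begin{proof}
Abbreviate $\Fc = \Cc^\sesi$ and $\Nc = \Mc^\sesi$. By Lemma \ref{lem:ss-stable}, $\Nc$ is an $(\Fc,\Dc^\sesi)$-bimodule category. For simple objects $X,Y \in \Mc$, the internal Hom $\iHom(X,Y) \in \Cc$ is non-zero since $\Mc$ is exact and indecomposable. If $S$ is a simple subobject of it, then $\Hom(S \ot X,Y) \neq 0$. Hence $\Nc$ is indecomposable over $\Fc$.

Fix a simple object $X \in \Mc$, let $B = \iHom(X,X)$, and identify $\Mc = \Cc_B$ and $\Dc = {}_B\Cc_B$. The object $X$ corresponds to the right module $B$, which therefore lies in $\Nc$. In the following, $\soc$ denotes the socle of the underlying object of $\Cc$. By the Chevalley property, $B_0 := \soc B$ is a subalgebra of $B$, and the socle of a $B$-module or bimodule is a $B_0$-module or bimodule. For $S \in \Fc$ and $Y \in \Nc$ we have
\be
	\Hom_B(S \ot B, Y) ~\cong~ \Hom_\Cc(S,Y) ~=~ \Hom_\Fc(S, \soc Y) \ .
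\ee
So $\soc Y$ is the internal Hom from $B$ to $Y$ for the $\Fc$-module category $\Nc$. By Ostrik's theorem \cite[Thm.\,7.10.1]{EGNO},
\be\label{eq:soc-equiv}
	\soc : \Nc \longrightarrow \Fc_{B_0}
\ee
is an equivalence of $\Fc$-module categories. For $V \in \Fc_{B_0}$, the module $V \ot_{B_0} B$ is a quotient of $V \ot B$ and hence lies in $\Nc$. The functor $V \mapsto V \ot_{B_0} B$ is left adjoint to \eqref{eq:soc-equiv}, and so it is the inverse equivalence.

Since $\Fc_{B_0}$ is semisimple, the algebra $B_0$ is separable \cite[Prop.\,2.7]{DMNO}. The dual of $\Fc$ with respect to $\Nc$ is the fusion category $\Ec = {}_{B_0}\Fc_{B_0}$, and the right action on $\Nc$ defines a tensor functor
\be
	\Phi : \Dc^\sesi \longrightarrow \Ec \ .
\ee
Let us compute it on an object $T \in \Dc^\sesi$. As a right module, $T = B \ot_B T$ lies in $\Nc$. Thus the action map $\soc T \ot_{B_0} B \to T$ is an isomorphism, and it commutes with the left action of $B_0$. We get isomorphisms
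\be
	(V \ot_{B_0} B) \ot_B T ~\cong~ V \ot_{B_0} T ~\cong~ (V \ot_{B_0} \soc T) \ot_{B_0} B \ ,
\ee
natural in $V \in \Fc_{B_0}$ and compatible with the action of $\Fc$. This shows that $\Phi(T) \cong \soc T$.

Next we show that $\Phi$ is surjective. Let $U \in \Ec$ be simple and consider the $B$-bimodule $\widetilde U = B \ot_{B_0} U \ot_{B_0} B$. Since $B_0$ is separable, $\ot_{B_0}$ is exact in both arguments, so $U$ embeds into $\widetilde U$ and $\widetilde U \neq 0$. Let $T$ be a simple quotient of $\widetilde U$ in $\Dc$. By adjunction there is a non-zero morphism $U \to T$ of $B_0$-bimodules. As $U$ is semisimple in $\Cc$, its image lies in $\soc T$. Hence $U$ is a direct summand of $\Phi(T)$.

By \cite[Prop.\,6.3.4]{EGNO}, surjectivity implies
\be\label{eq:FP-ineq}
	\FPdim \Dc^\sesi ~\ge~ \FPdim \Ec ~=~ \FPdim \Cc^\sesi \ ,
\ee
with equality if and only if $\Phi$ is an equivalence. Exchanging the roles of $\Cc$ and $\Dc$ gives the opposite inequality. So $\Phi$ is an equivalence.
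\end{proof}

\begin{theorem}\label{thm:chev}
Under the assumptions of Proposition \ref{prop:morita},
\be
	\rk(\Mc)^2 ~\le~ \rk(\Cc) \, \rk(\Dc) \ .
\ee
\end{theorem}

\begin{proof}
By Proposition \ref{prop:morita} we are reduced to fusion categories, where the statement follows from the Cauchy--Schwarz inequality, cf.\ \cite{JMNR}. We include the argument, keeping the notation of the previous proof.

The bimodules over the separable algebra $\one \oplus B_0$ in $\Fc$ form a multifusion category with the four components $\Fc$, $\Fc_{B_0}$, ${}_{B_0}\Fc$ and $\Ec$. Its complexified Grothendieck ring $R$ is semisimple \cite[Cor.\,3.7.7]{EGNO}, and hence is a product of matrix algebras. The classes $e$ and $e'$ of the units of $\Fc$ and $\Ec$ are orthogonal idempotents. Let $a_i$ and $b_i$ be their ranks in the $i$'th matrix algebra. Then
\be
	\rk(\Fc) = \dim eRe = \sum_i a_i^2 \ , \quad
	\rk(\Nc) = \dim eRe' = \sum_i a_i b_i \ , \quad
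	\rk(\Ec) = \sum_i b_i^2 \ .
\ee
Thus $\rk(\Nc)^2 \le \rk(\Fc) \rk(\Ec)$, and $\rk(\Ec) = \rk(\Dc)$ by Proposition \ref{prop:morita}.
\end{proof}

\begin{corollary}\label{cor:chev}
Let $\Cc$ be a $G$-graded finite tensor category and let $r = \rk(\Cc_1)$.
\begin{enumerate}
\item If $\Cc_1$ has the Chevalley property, then $\rk(\Cc_g) \le r$ for all $g \in G$.
\item Suppose that the $G$-grading is obtained via a surjection $\Gamma \to G$ from a $\Gamma$-grading whose trivial component has the Chevalley property. Then $\rk(\Cc_g) \le \lfloor (r+1)^2/4 \rfloor$ for all $g \in G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 follows from Lemma \ref{lem:component} and Theorem \ref{thm:chev}. For part 2, let $m$ be the order of the kernel of $\Gamma \to G$ and let $a$ be the rank of the trivial component of the $\Gamma$-grading. Each $\Cc_g$ is a sum of $m$ components of the $\Gamma$-grading, whose ranks lie between $1$ and $a$ by part 1. Therefore $r \ge a + m - 1$ and $\rk(\Cc_g) \le am \le (a+m)^2/4$.
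\end{proof}

We will see in Section \ref{sec:example} that the bound in part 2 is attained for infinitely many $r$.

\section{Hopf algebras with Clifford fibres}\label{sec:clifford}

Let $\Gamma$ be a finite group, let $W$ be a finite-dimensional $\Gamma$-module, and let $\beta$ be a quadratic form on $W$. We do not assume that $\beta$ is invariant. For $\gamma \in \Gamma$ define the quadratic form
\be
	c_\gamma(w) ~=~ \beta(w) - \beta(\gamma^{-1} w) \ ,
\ee
and write $\rho(\gamma)$ for its rank. We have $c_1 = 0$ and
\be\label{eq:cocycle}
	c_{\gamma\delta}(w) ~=~ c_\gamma(w) + c_\delta(\gamma^{-1} w) \ .
\ee

Let $H = H(\Gamma,W,\beta)$ be the algebra generated by a central copy of $k^\Gamma$, the vector space $W$ and an element $u$, subject to
\be\label{eq:relations}
	u^2 = 1 \quad , \quad u w = - w u \quad , \quad w^2 = \sum_{\gamma \in \Gamma} c_\gamma(w) \, e_\gamma
	\qquad (w \in W) \ .
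\ee
Then $H_\gamma = e_\gamma H$ is the Clifford algebra of the form $w + \lambda u \mapsto c_\gamma(w) + \lambda^2$ on $W \oplus k u$. In particular, $\dim H = 2^{\dim W + 1} |\Gamma|$.

\begin{proposition}\label{prop:hopf}
$H$ has a unique Hopf algebra structure for which $k^\Gamma$ is a Hopf subalgebra, $u$ is group-like, and
\be\label{eq:coproduct}
	\Delta(w) ~=~ w \ot 1 + \sum_{\gamma \in \Gamma} u e_\gamma \ot \gamma^{-1} w \quad , \quad \eps(w) = 0
	\qquad (w \in W) \ .
\ee
\end{proposition}

\begin{proof}
The image of $k^\Gamma$ under $\Delta$ is central in $H \ot H$, and $u \ot u$ anticommutes with $\Delta(w)$. The two summands in \eqref{eq:coproduct} anticommute with each other, so that
\be
	\Delta(w)^2 ~=~ w^2 \ot 1 + \sum_\gamma e_\gamma \ot (\gamma^{-1}w)^2
	~=~ \sum_{\gamma,\delta} \big( c_\gamma(w) + c_\delta(\gamma^{-1}w) \big) \, e_\gamma \ot e_\delta \ .
\ee
By \eqref{eq:cocycle} this is the image under $\Delta$ of $\sum_\gamma c_\gamma(w) e_\gamma$. Thus $\Delta$ extends to an algebra map, and so does $\eps$ because $c_1=0$. Both $(\Delta \ot \mathrm{id})\Delta(w)$ and $(\mathrm{id} \ot \Delta)\Delta(w)$ are equal to
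\be
	w \ot 1 \ot 1 + \sum_\gamma u e_\gamma \ot \gamma^{-1} w \ot 1 + \sum_{\gamma,\delta} u e_\gamma \ot u e_\delta \ot (\gamma\delta)^{-1} w \ ,
\ee
and the counit axioms are immediate on the generators. So $H$ is a bialgebra.

The filtration of $H$ by the degree in $W$ is a coalgebra filtration, whose lowest term is the Hopf algebra $k^\Gamma \ot k\langle u \rangle$. This term contains the coradical, and so $H$ has an antipode by Takeuchi's lemma, see \cite[Lem.\,5.2.10\,\&\,5.3.4]{Mo}.
\end{proof}

\begin{lemma}\label{lem:fibres}
For $\gamma \in \Gamma$ we have $\sd(H_\gamma) = 2^{\rho(\gamma)+1}$ and
\be
	\rk(H_\gamma) ~=~ \begin{cases} 2 & \text{if $\rho(\gamma)$ is even} \ , \\ 1 & \text{if $\rho(\gamma)$ is odd} \ . \end{cases}
\ee
\end{lemma}

\begin{proof}
The kernel of the form $c_\gamma$ generates a nilpotent ideal of $H_\gamma$. The quotient is the Clifford algebra of a non-degenerate form in $\rho(\gamma)+1$ variables. It has dimension $2^{\rho(\gamma)+1}$. It is a product of two matrix algebras if $\rho(\gamma)+1$ is odd, and a single matrix algebra otherwise.
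\end{proof}

\begin{lemma}\label{lem:action}
Let a group $Q$ act on $\Gamma$ by automorphisms and on $W$ by linear maps preserving $\beta$, such that $q(\gamma w) = q(\gamma) q(w)$. Then $Q$ acts on $H$ by Hopf automorphisms via $e_\gamma \mapsto e_{q(\gamma)}$, $w \mapsto q(w)$ and $u \mapsto u$.
\end{lemma}

\begin{proof}
We have $c_{q(\gamma)}(q(w)) = c_\gamma(w)$, so the relations \eqref{eq:relations} are preserved. Compatibility with \eqref{eq:coproduct} follows from $q(\gamma^{-1}w) = q(\gamma)^{-1} q(w)$.
\end{proof}

\begin{remark}\label{rem:history}
The Hopf algebras $H(\Gamma,W,\beta)$ are not new. Up to conventions, their duals are the twists of supergroup algebras which Andruskiewitsch, Etingof and Gelaki used to construct triangular Hopf algebras \cite{AEG}. For abelian $\Gamma$ they are pointed, and are liftings of quantum linear spaces in the sense of \cite{AS}. Over $k^\Gamma$ itself the identity fibre is basic, and Lemma \ref{lem:fibres} agrees with the rank inequality. The failure only becomes visible after passing to a quotient of $\Gamma$.
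\end{remark}

\section{Prescribing the ranks of the fibres}\label{sec:main}

We now come to the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $f : G \to \Zb$ satisfy $f(g) = f(g^{-1})$ for all $g \in G$. There exist a finite-dimensional Hopf algebra $K$ with Hopf centre $k^G$ and an integer $c$ such that
\be
	\rk(K_g) ~=~ c + 2 f(g) \qquad \text{for all } g \in G \ .
\ee
\end{theorem}

The proof follows steps 1--4 of the introduction. It is convenient to work with the function $n = N - f$, where $N \in \Zb$ is chosen so that $n \ge 0$ and $n$ is not identically zero.

\subsubsection*{Step 1}

Let $\Gamma$ be a finite group and let $S \subset \Gamma$ be a subset with $S \cap S^{-1} = \emptyset$. In particular, $s^2 \neq 1$ for $s \in S$. Let $W$ have the basis $w_{s,\alpha}$, $s \in S$, $\alpha \in \Gamma$, with action $\gamma w_{s,\alpha} = w_{s,\gamma\alpha}$. In terms of the dual coordinates $x_{s,\alpha}$ we set
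\be\label{eq:beta}
	\beta ~=~ \sum_{s \in S} \big( x_{s,1}^2 + 2 x_{s,s}^2 \big) \ .
\ee

\begin{lemma}\label{lem:ranks}
For this choice of $\beta$,
\be
	\rho(\gamma) ~=~ \begin{cases} 0 & \text{if } \gamma = 1 \ , \\ 4|S|-1 & \text{if } \gamma \in S \cup S^{-1} \ , \\ 4|S| & \text{otherwise} \ . \end{cases}
\ee
\end{lemma}

\begin{proof}
The form $c_\gamma$ is the orthogonal sum over $s \in S$ of the forms
\be
	x_{1}^2 + 2 x_{s}^2 - x_{\gamma}^2 - 2 x_{\gamma s}^2 \ ,
\ee
where we dropped the first index. For $\gamma = 1$ this form vanishes. For $\gamma = s$ it is $x_1^2 + x_s^2 - 2 x_{s^2}^2$, and for $\gamma = s^{-1}$ it is $-x_1^2 + 2x_s^2 - x_{s^{-1}}^2$. Both have rank $3$, as $s^2 \neq 1$. For all other $\gamma$ the four indices are distinct and the rank is $4$. Finally, since $S \cap S^{-1} = \emptyset$, each $\gamma \in S \cup S^{-1}$ is equal to $s^{\pm 1}$ for exactly one $s \in S$.
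\end{proof}

\subsubsection*{Step 2}

Choose a prime $p \equiv 1 \bmod 6$ with $(p-1)/6 \ge \max n$, and let $Q \subset \Fb_p^\times$ be the subgroup of order three. It acts on
\be
	\Gamma ~=~ G \times (\Fb_p,+)
\ee
by multiplication on the second factor. The points $(g,0)$ are fixed and all other orbits are free. Let $a_1, a_2, \dots$ represent the distinct cosets of $Q \cup -Q$ in $\Fb_p^\times$, and put
\be
	S ~=~ \big\{ (g, q a_j) \,\big|\, g \in G \,,~ 1 \le j \le n(g) \,,~ q \in Q \big\} \ .
\ee
Because $n(g) = n(g^{-1})$, the set $S^{-1}$ has the same description with $q a_j$ replaced by $-q a_j$. As $-1 \notin Q$, we have $S \cap S^{-1} = \emptyset$. Moreover, $S \cup S^{-1}$ meets $\{g\} \times \Fb_p$ in exactly $2n(g)$ orbits of $Q$, all of them free.

Let $W \neq 0$ and $\beta$ be as in step 1 and let $H = H(\Gamma,W,\beta)$. The group $Q$ acts on $W$ via $w_{s,\alpha} \mapsto w_{q(s),q(\alpha)}$, and this action satisfies the conditions of Lemma \ref{lem:action}. We define
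\be
	K ~=~ H \rtimes Q \ .
\ee
The Hopf subalgebra $k^G \subset k^\Gamma$ is fixed pointwise by $Q$ and is therefore central in $K$. The fibres are
\be
	K_g ~=~ \Big( \bigoplus_{a \in \Fb_p} H_{(g,a)} \Big) \rtimes Q \ .
\ee

\subsubsection*{Step 3}

The algebra $K_g$ is a product over the $Q$-orbits in $\Fb_p$.

The factor belonging to the orbit of $a \neq 0$ is the algebra of $3 \times 3$ matrices over $H_{(g,a)}$. There are $(p-1)/3$ such orbits. By Lemmas \ref{lem:fibres} and \ref{lem:ranks}, exactly $2n(g)$ of them contribute one simple module, and the others contribute two.

The factor belonging to $a=0$ is $H_{(g,0)} \rtimes Q$. Since $\rho(g,0)$ is even, $H_{(g,0)}$ has two simple modules. The group $Q$ has odd order, so it fixes both isomorphism classes. It is also cyclic, so by Clifford theory each of them has three non-isomorphic extensions, and every simple module arises in this way. This factor therefore contributes six simple modules. Altogether,
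\be
	\rk(K_g) ~=~ \tfrac23 (p-1) + 6 - 2 n(g) ~=~ c + 2f(g) \quad , \quad c = \tfrac23(p-1) + 6 - 2N \ .
\ee

\subsubsection*{Step 4}

Let $k^U$ be any central Hopf subalgebra of $K$. It defines a $U$-grading on $\Rep K$, in which every indecomposable module $X$ has a degree $\deg X \in U$. We have to show that $k^U \subset k^G$. A central idempotent is determined by its action on the simple modules. So it is enough to show that for each $g$, all simple $K_g$-modules have the same degree.

Let $e_1 \in k^\Gamma$ be the idempotent of the unit element of $\Gamma$. It is central in $K$, and $e_1K = \Lambda(W) \rtimes (\langle u \rangle \times Q)$. The simple $e_1K$-modules are the characters of $\langle u \rangle \times Q$.

\begin{lemma}\label{lem:trivial-degree}
All simple $e_1K$-modules have trivial degree.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $Q$, extended by $\chi(u)=1$. Choose $\gamma \in \Gamma$ in a free $Q$-orbit and a simple $K$-module $X$ with $e_\gamma X \neq 0$. Then $X = \bigoplus_{q \in Q} e_{q(\gamma)} X$, and multiplying the $q$'th summand by $\chi(q)$ gives an isomorphism $X \to \chi \ot X$. Hence $\deg \chi = 1$.

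The projective cover of the trivial module is $\Lambda(W)$. It is indecomposable and so has trivial degree. Its second radical layer is $W \neq 0$, on which $u$ acts as $-1$. Thus some character with $u \mapsto -1$ has trivial degree. Together with the characters of $Q$ it generates the character group of $\langle u \rangle \times Q$.
\end{proof}

Let $\gamma \in \Gamma$ and let $X,Y$ be simple $K$-modules with $e_\gamma X \neq 0$ and $e_\gamma Y \neq 0$. Then $e_1 (X \ot Y^*)$ is a non-zero submodule of $X \ot Y^*$. It has trivial degree by Lemma \ref{lem:trivial-degree}, so $\deg X = \deg Y$. Denote this common degree by $d(\gamma)$.

If $e_\gamma X \neq 0$ and $e_\delta Y \neq 0$, then $e_{\gamma\delta}$ acts non-trivially on $X \ot Y$, and hence on one of its composition factors. This shows that $d : \Gamma \to U$ is a group homomorphism. It is constant on $Q$-orbits, because $q$ maps $e_\gamma X$ isomorphically to $e_{q(\gamma)}X$. Consequently $d(1, (q-1)a) = 1$ for all $q \in Q$ and $a \in \Fb_p$, and so $d$ is trivial on $\{1\} \times \Fb_p$. Therefore $d(g,a)$ depends only on $g$, as required.

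\medskip

This proves Theorem \ref{thm:main}. \hfill $\square$

\bigskip

Let us turn to discriminant ideals. The $\ell$'th discriminant ideal of $K$ over $k^G$ is generated by the determinants $\det(\mathrm{tr}(y_iy_j))_{i,j=1}^\ell$ with $y_i \in K$, where $\mathrm{tr} : K \to k^G$ is the trace of the regular representation. The trace form of $K_g$ has rank $\sd(K_g)$. Hence the zero set of this ideal is $\{ g \in G \,|\, \sd(K_g) < \ell \}$, see \cite{BY} for a much more general statement. The {\em lowest} discriminant ideal is the first one with non-empty zero set. This zero set consists of the points at which $\sd(K_g)$ is minimal.

\begin{corollary}\label{cor:disc}
Let $Y \subset G \setminus \{1\}$ be non-empty and invariant under inversion. There is a finite-dimensional Hopf algebra with Hopf centre $k^G$ whose lowest discriminant ideal has zero set $Y$.
\end{corollary}

\begin{proof}
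Apply the above construction with $n$ the characteristic function of $Y$. By \eqref{eq:sd-smash} and Lemma \ref{lem:fibres}, $\sd(K_g) = 3 \sum_{a \in \Fb_p} 2^{\rho(g,a)+1}$. With $M = 3 \cdot 2^{4|S|}$, Lemma \ref{lem:ranks} gives
\be
	\sd(K_g) ~=~ \begin{cases} (2p-6) M & \text{if } g \in Y \ , \\ (2p-2) M + 6 & \text{if } g = 1 \ , \\ 2p M & \text{otherwise} \ . \end{cases}
\ee
The minimum is attained precisely on $Y$.
\end{proof}

\begin{remark}\label{rem:main}
\leavevmode
\begin{enumerate}
\item By \eqref{eq:duality}, the condition $f(g) = f(g^{-1})$ in Theorem \ref{thm:main} is necessary. The theorem thus determines all possible orderings of the numbers $\rk(\Cc_g)$, $g \in G$. For instance, the trivial component can have strictly smaller rank than every other component, and the rank need not be a class function.

\item The smash product with $Q$ is only needed to control the Hopf centre. It shows that the rank inequality cannot be rescued by insisting on the finest possible grading.

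\item Corollary \ref{cor:disc} shows that the Chevalley hypothesis in the results of \cite{MWY,HMQW} on the lowest discriminant ideal cannot be removed. Corollary \ref{cor:chev} is the counterpart of those results for the number of simple modules.
\end{enumerate}
\end{remark}

\section{Example: Pointed Hopf algebras and wreath products}\label{sec:example}

In Theorem \ref{thm:main} all fibres have ranks of a similar size. In this section we take $G = \mu_3$, the group of cube roots of unity, and make the ranks very different.

\medskip

Let $m \ge 3$ be odd and let $\Gamma = \mu_{3m}$. We let $\zeta \in \Gamma$ act on $W = kx \oplus ky$ by $\mathrm{diag}(\zeta,\zeta^m)$, and we take for $\beta$ the sum of the squares of the two coordinates. Then $H = H(\Gamma,W,\beta)$ is a pointed Hopf algebra of dimension $24m$. In terms of the central group-like element $z = \sum_\zeta \zeta^{-1} e_\zeta$, it is generated by $z$ and the pairwise anticommuting elements $u,x,y$, with
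\begin{align}
	& z^{3m} = u^2 = 1 \quad , \quad x^2 = 1 - z^2 \quad , \quad y^2 = 1 - z^{2m} \ ,
	\nonumber\\
	& \Delta(x) = x \ot 1 + uz \ot x \quad , \quad \Delta(y) = y \ot 1 + u z^m \ot y \ .
	\label{eq:pointed}
\end{align}
As $3m$ is odd, the ranks of the forms $c_\zeta$ and of the fibres $H_\zeta$ are as follows:
\begin{center}
\begin{tabular}{c|ccc}
 & $\zeta = 1$ & $\zeta^m = 1$, $\zeta \neq 1$ & $\zeta^m \neq 1$ \\[.2em]
\hline
\\[-.8em]
$\rho(\zeta)$ & $0$ & $1$ & $2$ \\
$\rk(H_\zeta)$ & $2$ & $1$ & $2$
\end{tabular}
\end{center}
Now pass to $G = \mu_3$ via $\zeta \mapsto \zeta^m$. The identity fibre has $m+1$ simple modules, and each of the other two fibres has $2m$. For $m=3$ this is the example of dimension $72$ with ranks $4,6,6$.

\begin{proposition}\label{prop:quadratic}
Let $j \ge 1$ and $r = 2^{j+1}$. There is a finite-dimensional Hopf algebra $L$ with central Hopf subalgebra $k^{\mu_3}$ such that
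\be
	\rk(L_1) = r \quad , \quad \rk(L_g) = \tfrac14 r(r+2) \quad \text{for } g \neq 1 \ .
\ee
The bound in part 2 of Corollary \ref{cor:chev} is attained by $\Rep L$.
\end{proposition}

\begin{proof}
Let $m = 2^j+1$ and let $L = H^{[j]}$ as in \eqref{eq:power}. The fibre $H_\zeta^{\ot j}$ has $\rk(H_\zeta)^j$ simple modules. Summing over the fibres of $\Gamma \to \mu_3$ gives $\rk(L_1) = 2^j + m - 1 = r$ and $\rk(L_g) = 2^j m = r(r+2)/4$ for $g \neq 1$. Since $r$ is even, the latter number is $\lfloor (r+1)^2/4 \rfloor$. The fibre over $1 \in \Gamma$ has only one-dimensional simple modules, so it has the Chevalley property.
\end{proof}

To go beyond a quadratic gap we use wreath products. Let $P_r(n)$ be the number of $r$-tuples of partitions of total size $n$.

\begin{lemma}\label{lem:wreath}
Let $L$ be a finite-dimensional Hopf algebra with central Hopf subalgebra $k^G$. Then $k^G$ is a central Hopf subalgebra of $L^{[n]} \rtimes S_n$, and the fibre over $g$ has $P_{\rk(L_g)}(n)$ simple modules.
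\end{lemma}

\begin{proof}
The first claim was noted in Section \ref{sec:gradings}. The fibre over $g$ is the wreath product $L_g^{\ot n} \rtimes S_n$. Let $X_1,\dots,X_r$ be the simple $L_g$-modules. By Clifford theory, the simple modules of the wreath product are induced from $\bigotimes_i \big( X_i^{\ot n_i} \ot V_i \big)$, where $n_1 + \dots + n_r = n$ and $V_i$ is a simple $S_{n_i}$-module. Different data give non-isomorphic modules, see \cite{Ma}.
\end{proof}

\begin{theorem}\label{thm:gap}
For every $\epsilon > 0$ there are finite-dimensional Hopf algebras $K$ with central Hopf subalgebra $k^{\mu_3}$ and with $\rk(K_1)$ arbitrarily large, such that
\be
	\log \rk(K_g) ~\ge~ \big( \log \rk(K_1) \big)^{2-\epsilon} \qquad \text{for } g \neq 1 \ .
\ee
In particular, there is no polynomial $F$ such that $\rk(\Cc_g) \le F(\rk(\Cc_1))$ for all graded finite tensor categories $\Cc$.
\end{theorem}

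\begin{proof}
Say that a pair $(r,R)$ {\em occurs} if there is a finite-dimensional Hopf algebra over $k^{\mu_3}$ whose identity fibre has rank $r$ and whose other two fibres have rank $R$. Suppose that $(r,R)$ occurs. By Lemma \ref{lem:wreath} with $n = R$, so does
\be
	(r',R') ~=~ \big( P_r(R) , P_R(R) \big) \ .
\ee
Lemma \ref{lem:partitions} in the appendix gives
\be\label{eq:step}
	r' \ge r \quad , \quad \log r' \le \pi \sqrt{2rR/3} \quad , \quad \log R' \ge (R-1) \log 2 \ .
\ee

Start with the pair $(r,R) = (2^{j+1}, 2^j(2^j+1))$ from Proposition \ref{prop:quadratic} and let $j \to \infty$. Then $R/r \to \infty$, so that $\log r' = o(\log R')$ by \eqref{eq:step}. Now apply the same operation to $(r',R')$. The resulting pair $(r'',R'')$ satisfies $r'' \to \infty$ and, again by \eqref{eq:step},
\begin{align}
	\log\log r'' &~\le~ \tfrac12 \big( \log r' + \log R' \big) + O(1) ~=~ \big( \tfrac12 + o(1) \big) \log R' \ ,
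	\nonumber\\
	\log\log R'' &~\ge~ \log R' - O(1) \ .
\end{align}
Hence $\log\log R'' \ge (2-\epsilon) \log\log r''$ for all sufficiently large $j$.
\end{proof}

\begin{remark}\label{rem:example}
\leavevmode
\begin{enumerate}
\item The rank inequality also fails over a connected group. In \eqref{eq:pointed}, replace the relation $z^{3m}=1$ by the requirement that $z$ be invertible. The calculation in the proof of Proposition \ref{prop:hopf} shows that the result is a pointed Hopf algebra. It is finite over the central Hopf subalgebra $k[z^{\pm m}]$ of functions on the multiplicative group. By Lemma \ref{lem:fibres}, the fibre at $z^m = 1$ has $m+1$ simple modules, while the fibre at $z^m = t$ has $2m$ for every $t \neq \pm 1$.

\item Theorem \ref{thm:gap} leaves open whether a bound $\rk(\Cc_g) \le F(\rk(\Cc_1))$ holds for some function $F$. It shows that any such $F$ exceeds $\exp\big((\log r)^{2-\epsilon}\big)$ for infinitely many $r$.
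\end{enumerate}
\end{remark}

\appendix

\section[Appendix: Estimates for multipartitions]{Appendix:\\Estimates for multipartitions}\label{app:partitions}

The following elementary bounds were used in the proof of Theorem \ref{thm:gap}.

\begin{lemma}\label{lem:partitions}
For all $r,n \ge 1$,
\be
	r ~\le~ P_r(n) ~\le~ \exp\big( \pi \sqrt{2rn/3} \,\big) \qquad \text{and} \qquad P_r(r) ~\ge~ 2^{r-1} \ .
\ee
\end{lemma}

\begin{proof}
Counting only tuples in which each partition has at most one part gives $P_r(n) \ge \binom{n+r-1}{n}$. This is at least $r$. For $n=r$ it equals $\prod_{i=1}^{r-1} \frac{r+i}{i} \ge 2^{r-1}$.

For the upper bound we use the generating function $\sum_n P_r(n) x^n = \prod_{i \ge 1} (1-x^i)^{-r}$ at $x = e^{-t}$, $t>0$. It gives
\be
	\log P_r(n) ~\le~ nt + r \sum_{l \ge 1} \frac{1}{l (e^{lt}-1)} ~\le~ nt + \frac{r \pi^2}{6t} \ .
\ee
The claim follows by taking $t = \pi \sqrt{r/(6n)}$.
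\end{proof}

\begin{thebibliography}{HMQW}

\bibitem[AEG]{AEG}
N.~Andruskiewitsch, P.~Etingof, S.~Gelaki,
{\it Triangular Hopf algebras with the Chevalley property},
Michigan Math.\ J.\ {\bf 49} (2001) 277--298.

\bibitem[An]{An}
N.~Andruskiewitsch,
{\it Notes on extensions of Hopf algebras},
Canad.\ J.\ Math.\ {\bf 48} (1996) 3--42.

\bibitem[AS]{AS}
N.~Andruskiewitsch, H.-J.~Schneider,
{\it Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$},
J.\ Algebra {\bf 209} (1998) 658--691.

\bibitem[Bi]{Bi}
M.~Bischoff,
{\it The rank of $G$-crossed braided extensions of modular tensor categories},
arXiv:1807.06131.

\bibitem[BY]{BY}
K.A.~Brown, M.T.~Yakimov,
{\it Azumaya loci and discriminant ideals of PI algebras},
Adv.\ Math.\ {\bf 340} (2018) 1219--1255.

\bibitem[CST]{CSZ}
K.~Coulembier, M.~Stroi\'nski, D.~Tubbenhauer,
{\it Simple algebras and exact module categories},
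arXiv:2501.06629.

\bibitem[DMNO]{DMNO}
A.~Davydov, M.~M\"uger, D.~Nikshych, V.~Ostrik,
{\it The Witt group of non-degenerate braided fusion categories},
J.\ reine angew.\ Math.\ {\bf 677} (2013) 135--177.

\bibitem[EGNO]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik,
{\it Tensor categories},
Math.\ Surveys Monogr.\ {\bf 205}, AMS, 2015.

\bibitem[ENO]{ENO}
P.~Etingof, D.~Nikshych, V.~Ostrik,
{\it Fusion categories and homotopy theory},
Quantum Topol.\ {\bf 1} (2010) 209--273.

\bibitem[EO]{EO}
P.~Etingof, V.~Ostrik,
{\it Finite tensor categories},
Mosc.\ Math.\ J.\ {\bf 4} (2004) 627--654.

\bibitem[Ga]{Ga}
P.X.~Gallagher,
{\it The number of conjugacy classes in a finite group},
Math.\ Z.\ {\bf 118} (1970) 175--179.

\bibitem[HMQW]{HMQW}
Y.~Huang, Z.~Mi, T.~Qi, Q.~Wu,
{\it Chevalley property and discriminant ideals of Cayley--Hamilton Hopf algebras},
preprint (2025).

\bibitem[JMNR]{JMNR}
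C.~Jones, S.~Morrison, D.~Nikshych, E.C.~Rowell,
{\it Rank-finiteness for $G$-crossed braided fusion categories},
Transform.\ Groups {\bf 26} (2021) 915--927, arXiv:1902.06165.

\bibitem[Ma]{Ma}
I.G.~Macdonald,
{\it Polynomial functors and wreath products},
J.\ Pure Appl.\ Algebra {\bf 18} (1980) 173--204.

\bibitem[MM]{MM}
A.~Mej\'ia Casta\~no, M.~Mombelli,
{\it Equivalence classes of exact module categories over graded tensor categories},
arXiv:1711.06118.

\bibitem[Mo]{Mo}
S.~Montgomery,
{\it Hopf algebras and their actions on rings},
CBMS Regional Conf.\ Ser.\ in Math.\ {\bf 82}, AMS, 1993.

\bibitem[MWY]{MWY}
Z.~Mi, Q.~Wu, M.~Yakimov,
{\it The lowest discriminant ideal of a Cayley--Hamilton Hopf algebra},
arXiv:2307.15477.

\end{thebibliography}

\end{document}
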